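\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\normalfont}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hs}{\hat s}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{Bounded Orbits of the $n$-Centre Problem\\ with Collinear Centres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the motion in the field of $n$ Coulombic centres in $\R^3$, allowing three or more of them to lie on a line.

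If the centres are not {\em all} on one line, then for all charges outside a proper algebraic set and all large energies the bounded orbits form a hyperbolic set of measure zero. We determine its symbolic dynamics and the asymptotics of its entropy. An example shows that exceptional charges occur.

In contrast, $n\geq3$ point masses on a line trap an {\em open} set of orbits at {\em every} positive energy.

Finally we find the exact condition under which the hyperbolic picture holds for every smooth background potential: no attracting centre may lie between two other centres.
\end{abstract}

\tableofcontents

\section{Introduction}

The {\em $n$-centre problem} is given by the Hamiltonian function
\begin{equation}\label{H}
H(p,q)=\tfrac12|p|^2+V(q),\qquad V(q)=-\sum_{l=1}^n\frac{Z_l}{|q-s_l|}+W(q).
\end{equation}
The centres $s_l\in\R^3$ are distinct, the charges $Z_l$ are non-zero, and $W$ is smooth with Coulombic decay. A centre attracts if $Z_l>0$. After regularization of collisions the flow $\Phi^t$ is complete. We are interested in the set $b_E$ of bounded orbits in the energy shell $\Sigma_E$, for $E>0$.

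Knauf \cite[Thm.~12.8]{Kn} described $b_E$ for large $E$, assuming that {\em no three centres lie on a line}. Then $b_E$ is hyperbolic, has measure zero, and is coded by the sequence of centres visited. He also observed \cite[Sect.~17]{Kn} that axially symmetric potentials can have one- and two-parameter families of bounded orbits, so that the hypothesis cannot just be deleted. It is retained in the work of Knauf and Taimanov \cite{KT} on integrability.

Less is known without it. Bolotin and Negrini \cite{BN} proved positivity of the topological entropy for $n\geq 3$ attracting centres and all $E\geq0$. The shadowing theorems of Bolotin and MacKay \cite{BM} and of Bolotin \cite{Bo2} produce hyperbolic {\em subsets} of $b_E$, but require a change of direction at every centre that is met. Orbits passing almost straight by a centre are not covered. As far as we know, neither the structure nor the measure of $b_E$ has been determined in the presence of such orbits.

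\paragraph{Survey of Results}

A fast particle can travel from $s_i$ to $s_j$ past an attracting centre lying between them, if it passes at a suitable distance of order $E^{-1/2}$. To leading order these paths form circles, the Einstein rings of gravitational lensing \cite{SEF}. In {\bf Sect.~2} we describe the rings, and a vector which measures how the rest of the system breaks their symmetry. We call $V$ {\em non-degenerate} if the rings are regular and these vectors do not vanish. Under Knauf's hypothesis this condition is void.

{\bf Sects.~3} and {\bf 4} treat strong deflections by one centre and the flights between them. {\bf Sect.~5} shows that every bounded orbit of large energy consists of such pieces.

In {\bf Sect.~6} we prove that for non-degenerate $V$ and large $E$ the set $b_E$ is hyperbolic, has measure zero, and is the suspension of an explicit subshift of finite type (Thm.~\ref{thm:main}). A segment carrying $m$ attracting centres in its interior contributes $2^m$ symbols. For generic charges this weakens the hypothesis ``no three centres on a line'' to ``not all centres on a line'' (Cor.~\ref{cor:generic}).

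The remaining configurations behave in the opposite way. Using the lemmas of {\bf Sect.~7}, we show in {\bf Sect.~8} that for $W=0$ and $n\geq3$ attracting centres on a line, $b_E$ has non-empty interior for {\em all} $E>0$ (Thm.~\ref{thm:line}). For large $E$ it suffices that one centre other than the two outermost ones attracts.

{\bf Sect.~9} combines both results. The set $b_E$ has measure zero for every $W$ and large $E$ if and only if no attracting centre lies between two others (Thm.~\ref{thm:iff}). We also show that ``generic'' cannot be omitted from Cor.~\ref{cor:generic}, even for $W=0$.

We do not describe $b_E$ for general degenerate potentials, and we do not extend the Morse index formula or the scattering theory of \cite{Kn}. Where \cite{Kn} applies, its error terms are sharper than ours.

\medskip\noindent{\bf Notation.} We write $d^{i,j}=|s_j-s_i|$ and $\hs^{i,j}=(s_j-s_i)/d^{i,j}$. The letter $C$ denotes positive constants, which in Sects.~2--6 do not depend on $E$. The symbols $O_{C^1}$, $o_{C^1}$ indicate estimates that also hold for first derivatives.

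\section{Basic Definitions}

Throughout, $n\geq2$ and $V$ is Coulombic in the sense of \cite[Def.~2.1]{Kn}. We use two consequences. The regularized flow is smooth and complete \cite[Thm.~5.1]{Kn}. By the virial identity, for each $E_0>0$ the sets $b_E$, $E\geq E_0$, are compact and project into a common ball \cite[Sects.~2, 6]{Kn}.

For large energies we set
\[
\mu=\eps^2=\frac1{2E},\qquad \lambda=\mu\ln(1/\mu)=o(\eps),
\]
and multiply time by $\sqrt{2E}$. The equations of motion become
\[
\ddot q=-\mu\nabla V(q),\qquad |\dot q|^2=1-2\mu V(q).
\]

Fix $i\neq j$ and write $d=d^{i,j}$, $e=\hs^{i,j}$. The {\em inner centres} of $(i,j)$ are the centres $s_i+z_\nu e$ with $0<z_1<\dots<z_m<d$, where $m\geq0$. Their charges are denoted by $\zeta_\nu$.

\begin{definition}
A {\em profile} of $(i,j)$ is a continuous function $y:[0,d]\to\R$, affine between the points $z_\nu$, with $y(0)=y(d)=0$, $y(z_\nu)\neq0$ and
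\begin{equation}\label{lens}
y'(z_\nu+)-y'(z_\nu-)=-2\zeta_\nu\frac{y(z_\nu)}{|y(z_\nu)|^2}\qquad(\nu=1,\dots,m).
\end{equation}
Equivalently, $(y(z_\nu))_\nu\in\R^m$ is a critical point of
\[
S(y)=\tfrac12\int_0^d y'^2\,dz-2\sum_\nu\zeta_\nu\ln|y(z_\nu)|.
\]
The profile is {\em regular} if this critical point is non-degenerate. The number of profiles is denoted by $N_{ij}$.
\end{definition}

For $m=0$ the only profile is $y=0$. For $m\geq1$ profiles come in pairs $\pm y$, and $y'(0),y'(d)\neq0$. Let $\gamma(\alpha)$ be the value at $d$ of the solution of (\ref{lens}) with $y(0)=0$, $y'(0)=\alpha$. A profile is regular iff $\gamma'(y'(0))\neq0$. Since $\gamma$ is rational and $\gamma(\alpha)/\alpha\to d$ as $\alpha\to\infty$, the number $N_{ij}$ is finite. Two cases are explicit.
\begin{itemize}
\item If all $\zeta_\nu>0$, then $S$ is proper with positive definite Hessian on each open orthant. So there are exactly $2^m$ profiles, all regular.
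\item If $m\geq1$ and all $\zeta_\nu<0$, there is no profile, because (\ref{lens}) implies $\int y'^2=2\sum\zeta_\nu$.
\end{itemize}

A triple $(h,i,j)$ with $h\neq i\neq j$ is a {\em turn} if $\hs^{h,i}\neq\hs^{i,j}$. For a turn we set
\[
\beta(h,i,j)=-Z_i\,\frac{\hs^{i,h}-\la\hs^{i,h},\hs^{i,j}\ra\,\hs^{i,j}}{1+\la\hs^{i,h},\hs^{i,j}\ra}.
\]
Let $F(z)$ be the component of $-\nabla V(s_i+ze)$ perpendicular to $e$. Centres on the line through $s_i$ and $s_j$ do not contribute to $F$, so $F$ is smooth on $[0,d]$.

\begin{definition}\label{def:nd}
For turns $(h,i,j)$, $(i,j,k)$ and a profile $y$ of $(i,j)$, the {\em bias} is the vector
\begin{equation}\label{bias}
f=\int_0^d y(z)F(z)\,dz-y'(0)\,\beta(h,i,j)+y'(d)\,\beta(k,j,i)\ \in e^\perp .
\end{equation}
The potential is {\em non-degenerate} if, for all pairs $(i,j)$ with $m\geq1$, all profiles are regular and all their biases are non-zero.
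\end{definition}

In particular $V$ is non-degenerate, whatever $W$ is, if no attracting centre lies between two other centres.

\begin{proposition}\label{prop:generic}
Fix $W$ and centres that are not all on one line. Then $V$ is non-degenerate for all $(Z_1,\dots,Z_n)$ outside a proper algebraic subset of $\R^n$.
\end{proposition}
\Proof
Fix $h,i,j,k$ with $m\geq1$, and put $\eta=(y(z_\nu))_\nu$. Equation (\ref{lens}) says $\zeta=\mathcal Z(\eta)$ for a quadratic map $\mathcal Z:\R^m\to\R^m$, and $D\mathcal Z=\frac12\operatorname{diag}(\eta)D^2S$. So irregular profiles occur only if $\zeta$ is a critical value of $\mathcal Z$. These values form a semialgebraic null set.

The bias is a polynomial in $\eta$ and the vector $Z''$ of the remaining $n-m$ charges. Choose $s_l$ off the line through $s_i,s_j$. The coefficient of $Z_l$ in $f$ is a non-zero vector times $\int_0^d y(z)|s_l-s_i-ze|^{-3}dz$, which is positive if all $\eta_\nu>0$. Hence $\{f=0\}$ has dimension less than $n$, and so has its image under $(\eta,Z'')\mapsto(\mathcal Z(\eta),Z'')$. A finite union of semialgebraic sets of dimension less than $n$ lies in a proper algebraic set.
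\qed

\begin{definition}
A {\em link} is a triple $(i,j,y)$, where $y$ is a profile of $(i,j)$. A sequence of links $(k_\nu,k_{\nu+1},y_\nu)_{\nu\in\mathbb Z}$ is {\em admissible} if every $(k_{\nu-1},k_\nu,k_{\nu+1})$ is a turn. The admissible sequences form a subshift of finite type $\mathbf X$.
\end{definition}

\section{Passage near a Single Centre}

We fix $r>0$, small depending on $V$, and then let $\mu\to0$. A {\em passage} is a maximal orbit segment in a ball $|q-s_l|\leq2r$.

Let $\pi:\mathbb C^2\to\R^3$ be the Hopf map, with $|\pi(Q)|=|Q|^2$, and let $(\cdot,\cdot)$ be the Hermitian product. Put
\[
W_l(q)=V(q)+Z_l/|q-s_l|,\qquad R(Q)=|Q|^2\,W_l(s_l+\pi(Q)).
\]
For small $r$ we have $|R|\leq|Z_l|/2$ on the ball. We use the Kustaanheimo--Stiefel transformation $q=s_l+\pi(Q)$, $dt=2|Q|^2d\tau$; see \cite{StS} and \cite[Sects.~3, 4]{Kn}. It identifies passages with solutions, modulo a constant phase, of
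\begin{equation}\label{KS}
Q''=Q-\mu\nabla R(Q),\quad |Q'|^2-|Q|^2=2\mu(Z_l-R(Q)),\quad \operatorname{Im}(Q,Q')=0 .
\end{equation}

\begin{lemma}\label{lem:kepler}
Every passage has a unique pericentre, at distance $r_{\min}$ say. There are $Z'\in\R$ with $|Z'-Z_l|\leq\min(|Z_l|/2,Cr_{\min})$, a point $P$ and unit vectors $\theta^\pm$ such that
\begin{equation}\label{kink}
\theta^+-\theta^-=-2\mu Z'\frac{P-s_l}{|P-s_l|^2},\qquad r_{\min}=|P-s_l|-\mu Z'.
\end{equation}
At all points of the outgoing $(+)$ or incoming $(-)$ half with $|q-s_l|\geq r$,
\[
\dot q=\theta^\pm+O(\lambda),\qquad \operatorname{dist}(q,P+\R\theta^\pm)=O(\lambda).
\]
\end{lemma}
\Proof
For $X=(Q,Q')$, (\ref{KS}) gives $(|Q|^2)''\geq|X|^2\geq\mu|Z_l|$. So there is a unique pericentre, which we place at $\tau=0$. Let
\[
Q_0(\tau)=Q_+e^\tau+Q_-e^{-\tau},\qquad |Q_+|=|Q_-|,
\]
be the solution of $Q''=Q$ with the same initial data. It represents a Kepler hyperbola, possibly rectilinear, with asymptotic speed one and charge $\mu Z'$, where $Z'=Z_l-R(Q(0))$. Let $P$ be the centre of this hyperbola and $\theta^\pm=\pm\pi(Q_\pm)/|Q_\pm|^2$ its asymptotic velocities. If $\psi$ is the deflection angle, then $|P-s_l|=\mu|Z'|/\sin(\psi/2)$, which yields (\ref{kink}). At distance at least $r/2$ from $s_l$, the hyperbola and its velocity are $O(\mu)$-close to the asymptotes and to $\theta^\pm$.

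Since $|\nabla R|\leq C|Q|$, Gronwall's inequality gives
\begin{equation}\label{gron}
|X(\tau)-X_0(\tau)|\leq C\lambda\, e^{|\tau|}|X(0)|\qquad(|\tau|\leq\ln(1/\mu))
\end{equation}
along the passage. Now $|X_0(\tau)|$ is comparable to $e^{|\tau|}|X(0)|$, we have $|X(0)|\geq\eps/C$, and $X$ is bounded on the ball. Hence $|\tau|\leq\ln(1/\eps)+C$ and $X-X_0=O(\lambda)$ on the whole passage. For $|Q|^2\geq r/2$, position and velocity are smooth functions of $X$.
\qed

Next let $e^-\neq e^+$ be unit vectors, and consider passages with $\theta^\pm$ near $e^\pm$. The outgoing, resp.\ incoming half crosses the plane $\la q-s_l,e^\pm\ra=\pm r$ at a point $s_l\pm re^\pm+x^\pm$, with velocity a positive multiple of $e^\pm+w^\pm$. Here $x^\pm,w^\pm\perp e^\pm$. We define the {\em offsets} $b^\pm$ by
\[
x^\pm\mp rw^\pm=\mu b^\pm .
\]
The next lemma is a variant of estimates in \cite{BM} and \cite[Sect.~8]{Kn}. We need the explicit limit (\ref{offset}).

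\begin{lemma}\label{lem:hard}
For small $\mu$, the passages with $\theta^\pm$ in fixed small neighbourhoods of $e^\pm$ are smoothly parametrized by $(x^-,x^+)$, ranging over a set that contains a fixed neighbourhood of $0$. The map $\Omega_\mu(x^-,x^+)=(b^-,b^+)$ is bounded in $C^1$, uniformly in $\mu$. As $(\mu,x^-,x^+)\to0$, the time between the two crossings tends to $2r$, and
\begin{equation}\label{offset}
b^\pm\to\pm Z_l\frac{e^\mp-\la e^+,e^-\ra e^\pm}{1-\la e^+,e^-\ra}-\int_0^r zF^\pm(z)\,dz .
\end{equation}
Here $F^\pm(z)$ is the part of $-\nabla V(s_l\pm ze^\pm)$ perpendicular to $e^\pm$.
\end{lemma}
\Proof
{\bf 1)} Write $Q_\pm=\eps\sqrt\kappa\,U_\pm$ with unit vectors $U_\pm$, so that $\pi(U_\pm)=\pm\theta^\pm$ and $|(U_+,U_-)|=|\theta^+-\theta^-|/2$. The constraints in (\ref{KS}) say that $(U_+,U_-)$ is real with the sign of $-Z_l$, and that
\[
\kappa\,|\theta^+-\theta^-|=|Z'|=\bigl|Z_l-R(\eps\sqrt\kappa\,(U_++U_-))\bigr| .
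\]
The first condition fixes $U_\pm$ up to a common phase. By the second, $\kappa$ is bounded above and below, and the term $R$ is $O_{C^1}(\mu)$. So it has a unique solution $\kappa$. Thus the passages are parametrized by $(\theta^-,\theta^+)$, and $X(0)/\eps$ converges in $C^1$ as $\mu\to0$.

The variational equation of (\ref{KS}) differs from that of $Q''=Q$ by $O(\mu)$. Therefore (\ref{gron}) also holds for first derivatives in $\theta^\pm$, and
\begin{equation}\label{size}
X(\tau)=O_{C^1}(\eps e^{|\tau|}).
\end{equation}
For $\tau=\pm(\ln(1/\eps)+\sigma)$ with $\sigma$ bounded, $X$ converges in $C^1$ to $\sqrt\kappa\, e^\sigma(U_\pm,\pm U_\pm)$. So the crossings are transversal, and the crossing points converge in $C^1$ to those of the rays $s_l\pm\R^+\theta^\pm$. The inverse function theorem now allows us to use $(x^-,x^+)$ as parameters. The limit of the time $\int2|Q|^2d\tau$ follows as well.

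{\bf 2)} Let $L=(q-s_l)\times\dot q$. At the crossings $L=\mu b^\pm\times\dot q$, whence
\[
b^\pm=\frac{e^\pm\times L}{\mu\la e^\pm,\dot q\ra}.
\]
At the pericentre $L$ is the angular momentum of the Kepler hyperbola. So at the crossings
\[
\frac L\mu=Z'\frac{\theta^-\times\theta^+}{1-\la\theta^-,\theta^+\ra}-\int_0^{\tau^\pm}2|Q|^2\,\pi(Q)\times\nabla W_l\;d\tau .
\]
The integrand is a smooth function of $Q$ that vanishes to fourth order at $0$. By (\ref{size}), $L/\mu$ is bounded in $C^1$. In the limit the integral is taken along a ray traversed with unit speed, and (\ref{offset}) follows.
\qed

\section{Flight past the Inner Centres}

Fix a link $(i,j,y)$ and turns $(h,i,j)$, $(i,j,k)$. We write trajectories as graphs
\[
q=s_i+ze+\eps Y(z),\qquad Y(z)\in e^\perp,\qquad r\leq z\leq d-r,
\]
and define $a,b,c\in e^\perp$ by
\begin{equation}\label{abc}
Y'(r)=a,\qquad Y(r)=ra+\eps b,\qquad Y(d-r)+rY'(d-r)=\eps c .
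\end{equation}
Then $b$ is the outgoing offset at $s_i$, and $c$ is the incoming offset at $s_j$. For the given turns the limits (\ref{offset}) are
\[
b_*=\beta(h,i,j)-\int_0^r zF\,dz,\qquad c_*=\beta(k,j,i)-\int_{d-r}^d(d-z)F\,dz .
\]

\begin{lemma}\label{lem:flight}
Let $V$ be non-degenerate. There is $\delta>0$ such that for small $\mu$ and $|b-b_*|,|c-c_*|\leq\delta$ the following holds.
\begin{enumerate}
\item The boundary value problem (\ref{abc}) has a solution with $a=a_y(b,c)$. The values $a_{y}$ and $a_{-y}$ are the only solutions with $\bigl||a|-|y'(0)|\bigr|\leq\delta$. They are distinct if $m\geq1$.
\item The function $Y'$ is bounded. The values $Y(r)$ and $Y(d-r)$ are smooth functions of $(b,c)$, bounded in $C^1$ uniformly in $\mu$.
\item $(b,c)$ are local coordinates on the section $z=r$ of $\Sigma_E$.
\end{enumerate}
\end{lemma}
\Proof
{\bf 1)} With $z$ as independent variable the equation of motion is
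\begin{equation}\label{ode}
Y''=\frac{1+\mu|Y'|^2}{1-2\mu V}\bigl(-\eps\nabla_\perp V+\mu Y'\partial_zV\bigr).
\end{equation}
Let $V_0$ be the sum of the Coulomb terms of the inner centres, and $N_\eps(z,Y,Y')$ the right hand side of (\ref{ode}) with $V_0$ in place of $V$.

We work in a region where $Y,Y'$ are bounded, and $|Y|\geq1/C$ for $z$ near the $z_\nu$. Put $\varrho=\min_\nu\sqrt{(z-z_\nu)^2+\mu}$. The functions $\mu V_0$, $\mu\partial_zV_0$ and $\eps\nabla_\perp V_0$, and each of their $Y$-derivatives, are $O(\mu/\varrho)$, $O(\mu/\varrho^2)$ and $O(\mu/\varrho^3)$ respectively. The integrals of these bounds over $z$ are $O(\lambda)$, $O(\eps)$ and $O(1)$. Moreover $V-V_0$ is smooth in this region, with transverse force $F(z)+O(\eps)$. Consequently:
\begin{itemize}
\item every $C^s$-norm of $N_\eps(z,\cdot)$ has bounded integral over $z$;
\item the right hand side of (\ref{ode}) equals $N_\eps+\eps F(z)$, up to a term whose $C^1$-norm has integral $O(\mu)$.
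\end{itemize}

{\bf 2)} Let $g(a,b)$ be the value of $Y(d-r)+rY'(d-r)$ for (\ref{ode}). Let $G_\eps(a,b,\eta)$ be the same quantity for
\[
Y''=N_\eps+\eta F,\qquad Y(r)=ra+\eta b,\qquad Y'(r)=a .
\]
Here $|a|$ is near $|y'(0)|$, $b$ is bounded, and $\eta$ is small. We have
\[
\int_\R\frac{\mu Y\,dz}{(z^2+\mu|Y|^2)^{3/2}}=\frac{2Y}{|Y|^2}.
\]
So, by induction over the inner centres, the solutions stay in our region and converge as $\eps\to0$. The limit solves $Y''=\eta F$ between the $z_\nu$ and has the jumps (\ref{lens}), read as a vector equation. Call the corresponding map $G_0$.

By Gronwall's inequality $G_\eps$ is bounded in every $C^s$, so $G_\eps\to G_0$ in every $C^s$. The same inequality gives $g=G_\eps(a,b,\eps)+O_{C^1}(\mu)$. Hence
\begin{equation}\label{expand}
g(a,b)=G_\eps(a,b,0)+\eps\bigl(\partial_\eta G_0(a,b,0)+o_{C^1}(1)\bigr).
\end{equation}
We must solve $g=\eps c$. If $m=0$, then $g=d\cdot a+O_{C^1}(\eps)$, and the implicit function theorem applies at $a=0$.

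{\bf 3)} Let $m\geq1$. Write $a=\alpha u$ with $\alpha$ near $y'(0)$ and $u$ in the unit circle of $e^\perp$, and let $u^\perp=e\times u$. Since $V_0$ is invariant under $O(2)$, we have {\em exactly} $G_\eps(a,b,0)=\gamma_\eps(\alpha)u$, with $\gamma_\eps\to\gamma$ in $C^1$. Take the components of $g=\eps c$ along $u$ and $u^\perp$, and divide the second by $\eps$. By (\ref{expand}) the resulting system converges in $C^1$ to
\begin{equation}\label{limit}
\gamma(\alpha)=0,\qquad \la\partial_\eta G_0(\alpha u,b,0)-c,\,u^\perp\ra=0 .
\end{equation}
The first equation has the simple root $\alpha=y'(0)$. At this root $\la\partial_\eta G_0,u^\perp\ra=\xi(d)$, where
\[
\xi''+\sum_\nu\frac{2\zeta_\nu}{y(z_\nu)^2}\,\delta_{z_\nu}\,\xi=\la F,u^\perp\ra\,1_{[r,d-r]},\qquad\xi(0)=\la b,u^\perp\ra,\quad\xi'(0)=0 .
\]
By (\ref{lens}), $y$ solves the homogeneous equation. Integrating $(\xi'y-\xi y')'$ therefore turns the second equation of (\ref{limit}) into
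\[
\Bigl\la\int_r^{d-r}yF\,dz-y'(0)\,b+y'(d)\,c,\ u^\perp\Bigr\ra=0 .
\]
We have $y=y'(0)z$ on $[0,r]$ and $y=-y'(d)(d-z)$ on $[d-r,d]$. So for $(b,c)=(b_*,c_*)$ the vector on the left is the bias $f\neq0$.

Thus (\ref{limit}) has exactly the two zeros $\alpha=y'(0)$, $u=\pm f/|f|$. Its Jacobian there is triangular and invertible. Both zeros persist for small $\mu$ and $\delta$, with bounded derivatives in $(b,c)$, and no others appear. Let $a_y$ be the one near $|y'(0)|f/|f|$. As $f$ is odd in $y$, the other one is $a_{-y}$.

This proves the first two assertions. The third holds because $(b,c)\mapsto(a_y,b)$ has the smooth left inverse $(a,b)\mapsto(b,g/\eps)$.
\qed

\section{The Shape of Bounded Orbits}

We call a passage {\em sharp} if $|\theta^+-\theta^-|\geq r$. The next lemma does not assume non-degeneracy.

\begin{lemma}\label{lem:shape}
Let $r$ be small and then $E$ large. Every orbit in $b_E$ has a bi-infinite sequence of sharp passages, and any three consecutive ones form a turn.

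Between consecutive sharp passages at $s_i$ and $s_j$ the orbit stays within $3r$ of the segment $[s_i,s_j]$. The vector $\theta^+$ of the first passage and the vector $\theta^-$ of the second are $\hs^{i,j}+O(\eps)$. The slope $a$ in (\ref{abc}) satisfies $|a|=|y'(0)|+o(1)$ for some profile $y$ of $(i,j)$. All estimates are uniform over $b_E$.
\end{lemma}
\Proof
{\bf 1)} Outside the balls, a bounded orbit has $\ddot q=O(\mu)$ and $\frac{d^2}{dt^2}|q-s_l|^2=2+O(\mu)$. So it enters a ball after a bounded time, and consecutive passages concern different centres $s_{l_\nu}$. By Lemma~\ref{lem:kepler} we have $|P_\nu-s_{l_\nu}|\leq3r$ and
\begin{equation}\label{polygon}
\theta^-_{\nu+1}=\theta_\nu^++O(\lambda),\qquad P_{\nu+1}-P_\nu=t_\nu\theta^+_\nu+O(\lambda),\qquad 1/C\leq t_\nu\leq C .
\end{equation}
Hence $\theta^+_\nu=\hs^{l_\nu,l_{\nu+1}}+O(r)$, with a constant independent of $r$. There are only finitely many directions $\hs^{i,j}$. So for small $r$, a passage which is not sharp has $\hs^{l_{\nu-1},l_\nu}=\hs^{l_\nu,l_{\nu+1}}$. In particular at most $n-2$ such passages occur in succession.

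{\bf 2)} Let the passages $0$ and $p+1$ be consecutive sharp ones, at $s_i$ and $s_j$. Those in between take place at inner centres of $(i,j)$, in their natural order. Let $x_\nu$ and $w_\nu$ be the components of $P_\nu-s_i$ and $\theta_\nu^+$ in $e^\perp$. By (\ref{kink}) and (\ref{polygon}), $x_0$ and $x_{p+1}$ are $O(\mu)$, and
\begin{equation}\label{discrete}
x_{\nu+1}-x_\nu=t_\nu w_\nu+O(\lambda),\qquad
w_\nu-w_{\nu-1}=-\frac{2\mu Z_\nu'\,x_\nu}{|P_\nu-s_{l_\nu}|^2}+O(\lambda).
\end{equation}
Put $\sigma=\max_{0\leq\nu\leq p}|w_\nu|$. Then $|x_\nu|\leq C(\sigma+\lambda)$, and summation by parts gives
\[
\sum_{\nu=0}^p t_\nu|w_\nu|^2=-\sum_{\nu=1}^p\la x_\nu,w_\nu-w_{\nu-1}\ra+O(\mu+\lambda\sigma)=O(\mu+\lambda\sigma).
\]
Therefore $\sigma=O(\eps)$ and $x_\nu=O(\eps)$. This proves the claims on position and direction. It also shows that all inner centres are visited, so $p=m$, and that a sharp passage is a turn.

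{\bf 3)} For $1\leq\nu\leq m$ we now have $\theta_\nu^+-\theta_\nu^-=O(\eps)$, so $|P_\nu-s_{l_\nu}|\geq\eps/C$ by (\ref{kink}). The vector $P_\nu-s_{l_\nu}$ is perpendicular to $\theta^+_\nu+\theta^-_\nu=2e+O(\eps)$. Thus its component along $e$ is $O(\eps|x_\nu|)$, and $|x_\nu|\geq\eps/C$. Moreover $Z'_\nu\to\zeta_\nu$, and the $t_\nu$ tend to the distances between consecutive centres.

Divide (\ref{discrete}) by $\eps$. Every limit point of $(x_\nu/\eps,w_\nu/\eps)_\nu$ as $\mu\to0$ defines an $e^\perp$-valued solution of (\ref{lens}) that vanishes at $0$ and $d$. Such a solution stays in a line through the origin, so it is a profile times a unit vector. Finally $a=w_0/\eps+o(1)$ by Lemma~\ref{lem:kepler}.
\qed

\section{Symbolic Dynamics}

Let $M(s)$ be the matrix, indexed by ordered pairs of distinct centres, with entries
\[
M(s)_{ij,jk}=N_{jk}\exp(-s\,d^{j,k})\quad\text{for turns }(i,j,k),
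\]
and all other entries zero. Let $h_\infty\geq0$ be the value of $s$ at which its spectral radius is one.

\begin{theorem}\label{thm:main}
Let $V$ be non-degenerate. There is $E_{\rm th}$ such that for all $E>E_{\rm th}$:
\begin{enumerate}
\item The flow $\Phi^t$ on $b_E$ is conjugate to the suspension of the shift on $\mathbf X$ under a H\"older continuous roof function, which equals $(d^{k_0,k_1}+o(1))/\sqrt{2E}$.
\item $b_E$ is a hyperbolic set.
\item The upper box dimension of $b_E$ is at most $1+C/\ln E$. In particular $b_E$ has Liouville measure zero.
\item $h_{\rm top}(\Phi^1|_{b_E})=\sqrt{2E}\,(h_\infty+o(1))$ as $E\to\infty$.
\end{enumerate}
\end{theorem}
\Proof
{\bf 1)} We use a contraction argument as in the anti-integrable limit \cite{AA,BM}. Fix a sequence in $\mathbf X$. For its $\nu$th link let $\xi_\nu=(b_\nu,c_\nu)$ range over the $\delta$-neighbourhood of $(b_*,c_*)$ from Lemma~\ref{lem:flight}. That lemma provides a flight, whose transverse end points
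\[
x^+_\nu(\xi_\nu)=\eps Y(r),\qquad x_\nu^-(\xi_\nu)=\eps Y(d-r)
\]
are $O_{C^1}(\eps)$. These flights are joined to an orbit by the passages of Lemma~\ref{lem:hard} if and only if
\begin{equation}\label{match}
(c_{\nu-1},b_\nu)=\Omega_\mu\bigl(x^-_{\nu-1}(\xi_{\nu-1}),\,x_\nu^+(\xi_\nu)\bigr)\qquad(\nu\in\mathbb Z).
\end{equation}
Here $\Omega_\mu$ belongs to the turn $(k_{\nu-1},k_\nu,k_{\nu+1})$.

By (\ref{offset}), the right hand sides define a self-map of the product of these neighbourhoods. Its Lipschitz constant in the supremum norm is $C\eps$. The constants are uniform, since there are finitely many links and turns. So (\ref{match}) has a unique solution, and we obtain an orbit in $b_E$.

{\bf 2)} For small $r$ the sharp passages of this orbit are exactly those at the $s_{k_\nu}$, because the other deflections are $O(\eps)$. Its slopes $a$ determine the profiles. So the orbit, with a marked flight, determines the sequence.

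Conversely, take any orbit in $b_E$. By Lemma~\ref{lem:shape} its sharp passages are among those of Lemma~\ref{lem:hard}, with $x^\pm=O(\eps)$. Hence its offsets are within $o(1)$ of $(b_*,c_*)$. By Lemmas~\ref{lem:shape} and \ref{lem:flight}, each of its flights has $a=a_y(b,c)$ for a profile $y$. So it solves (\ref{match}) for an admissible sequence.

Let $\Lambda\subset b_E$ consist of the initial points of flights. We have found a bijection $\mathbf X\to\Lambda$ that conjugates the shift with the return map. If two sequences agree for $|\nu|\leq N+1$, then iteration of (\ref{match}) gives
\begin{equation}\label{holder}
|\xi_0-\tilde\xi_0|\leq C(C\eps)^N .
\end{equation}
So the bijection is a H\"older homeomorphism. The return time is a smooth function of $(\xi_0,\xi_1)$. In rescaled time it equals $(d^{k_0,k_1}-2r)+2r+o(1)$. This proves the first assertion.

{\bf 3)} The return map satisfies (\ref{match}) in the local coordinates $(b,c)$. Differentiate, use the norm $\max(|\Delta b|,|\Delta c|)$ for tangent vectors, and absorb small terms on the left. We obtain
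\[
\max(|\Delta c_{\nu-1}|,|\Delta b_\nu|)\leq C\eps\max(|\Delta b_{\nu-1}|,|\Delta c_\nu|).
\]
If $|\Delta b_{\nu-1}|\leq|\Delta c_{\nu-1}|$, it follows that the left hand side is at most $C\eps|\Delta c_\nu|$. So the cone $|\Delta b|\leq|\Delta c|$ is mapped strictly into itself and expanded by at least $1/(C\eps)$. The same holds for the complementary cone and the inverse map. By the cone criterion \cite[Sect.~6.4]{KH}, $\Lambda$ and hence $b_E$ are hyperbolic.

{\bf 4)} If there are $K$ links, then by (\ref{holder}) the set $\Lambda$ is covered by $K^{2N+3}$ sets of diameter $O((C\eps)^N)$. Its upper box dimension is thus at most $2\ln K/\ln(1/C\eps)$, and the flow direction adds one.

Finally, the entropy of a suspension decreases with the roof function and is homogeneous of degree $-1$ in it. For the roof function $d^{k_0,k_1}$ it is the zero of the topological pressure of $-s\,d^{k_0,k_1}$, which is $h_\infty$; compare \cite[Sect.~14]{Kn}.
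\qed

If no three centres are on a line, $\mathbf X$ is the shift space of \cite{Kn}, and we recover parts 1--3 of Thm.~12.8 there.

\begin{corollary}\label{cor:generic}
Fix $W$ and centres that are not all on one line. For all charges outside a proper algebraic set, the conclusions of Thm.~\ref{thm:main} hold. Moreover $b_E$ is transitive and locally the product of a Cantor set and an interval, and $h_\infty>0$.
\end{corollary}
\Proof
Apply Prop.~\ref{prop:generic}. Call two centres neighbours if no centre lies between them. Neighbours are joined by a link, and any two centres by a chain of neighbours. A forbidden straight transition at $s_j$ can be replaced by a detour to a neighbour off that line and back. So $\mathbf X$ is irreducible. It contains a 2-cycle and has more than two symbols, so it is not a single cycle.
\qed

\begin{remark}\label{rem:plane}
Suppose that $V$ is symmetric under reflection in a plane containing all centres. For the motion in that plane only the first equation of (\ref{limit}) is present, and no condition on the bias is needed. Steps 1) and 3) above then associate to every admissible sequence of links with regular profiles a unique planar orbit, which is hyperbolic within the plane. Its flights are $Y=y+o(1)$, with respect to a fixed normal of each segment.
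\end{remark}

\section{Invariant Curves}

We need two stability results for analytic area-preserving maps. Both rest on the small twist theorem of Moser \cite{Mo}, in the following form (see \cite{Or}).

\medskip\noindent{\bf Small twist theorem.}
{\em There are $s\in\mathbb N$ and $\eta>0$ with the following property. Let $\omega\in\R$, $0<|\delta|<1$, and let
\[
(\vartheta,v)\mapsto\bigl(\vartheta+\omega+\delta(v+\varphi_1),\ v+\delta\varphi_2\bigr),\qquad\|\varphi_1\|_{C^s},\|\varphi_2\|_{C^s}<\eta,
\]
be an embedding of $\R/\mathbb Z\times[-1,1]$ such that every essential closed curve meets its image. Then there is an invariant essential closed curve.}

\medskip
In our applications the annulus surrounds a fixed point of an area-preserving map. So the intersection property holds, and the invariant curve bounds an invariant disc.

\begin{lemma}\label{lem:elliptic}
Let $\Psi_t$ be an analytic family of area-preserving maps near $0\in\R^2$, with $t$ in an interval. Suppose that $0$ is an elliptic fixed point and that $\tr D\Psi_t(0)$ is not constant. Then either some iterate of some $\Psi_t$ is the identity near $0$, or for all $t$ in some open interval an iterate of $\Psi_t$ has an invariant disc around $0$.
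\end{lemma}
\Proof
Choose $t_0$ where the rotation number is rational with non-zero derivative. Pass to an iterate, and change coordinates and parameter analytically. We may then assume that $t_0=0$ and that $D\Psi_t(0)$ is the time-$t$ map of the Hamiltonian $I=|x|^2/2$.

Suppose $\Psi_0\neq{\rm id}$. The lowest order term of $\Psi_0-{\rm id}$ is divergence free. So it is the Hamiltonian vector field $X_G$ of a homogeneous polynomial $G\neq0$ of degree $k\geq3$. In the variables $x=\sigma\xi$, $t=\sigma^{k-2}$ the map becomes
\[
\xi\mapsto\xi+t\,\bigl(X_K(\xi)+O(\sigma)\bigr),\qquad K=I+G,
\]
with the error estimate valid in every $C^s$.

In polar coordinates $K=I+I^{k/2}g(\vartheta)$ with $g\not\equiv0$. The solution of $K=h$ is $I=h\,\phi(h^{k/2-1}g)$, where $\phi(u)=1-u+\frac k2u^2+\cdots$. Since $\int g^2>0$, the enclosed area $\int I\,d\vartheta$ is not linear in $h$. So the frequency of $X_K$ is not constant. Choose an annulus of closed orbits on which the frequency is a coordinate. In angle and frequency variables the small twist theorem applies for all small $\sigma>0$.
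\qed

The second lemma is a form of Sim\'o's stability criterion \cite{Si}. We include a proof of the version that we use.

\begin{lemma}\label{lem:simo}
Let $0$ be an isolated fixed point of an analytic area-preserving map $\Psi$, with $\tr D\Psi(0)=2$ and positive fixed point index. Then $\Psi$ has arbitrarily small invariant discs around $0$.
\end{lemma}
\Proof
{\bf 1)} As $D\Psi(0)$ is unipotent, the Taylor series of $\Psi$ is the exponential of a formal Hamiltonian vector field with nilpotent linear part. By Borel's lemma there is a smooth function $K$ with $K(0)=0$ and flow $\psi^t$, such that $\Psi-\psi^1$ is flat at $0$. We have
\[
\psi^1(x)-x=\Bigl(\int_0^1D\psi^t(x)\,dt\Bigr)X_K(x),
\]
and the matrix has determinant one at $0$. \L ojasiewicz's inequality \cite{Lo} gives $|\Psi(x)-x|\geq|x|^N$ for some $N$. Hence $|\nabla K|\geq|x|^N/C$, and $\nabla K$ has positive index at $0$.

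In dimension two, an isolated critical point of positive index is a strict extremum \cite[Ch.~8]{MW}. Replacing $\Psi$ by $\Psi^{-1}$ if necessary, we take it to be a minimum. Since $|\nabla K|^2\leq CK$, we get $|x|^{2N}/C\leq K\leq C|x|^2$. For small $h>0$ the level $K=h$ is a closed orbit around $0$, of period $T(h)$ say.

An orbit of a vector field with Lipschitz constant $L$ has period at least $2\pi/L$ \cite{Yo}. The linear part of $X_K$ is nilpotent, so a linear change of coordinates makes $L$ arbitrarily small near $0$. Therefore $T(h)\to\infty$ as $h\to0$.

{\bf 2)} Call a function depending on $h$ {\em tame} if it, and each of its derivatives, is bounded by some power of $1/h$. On $\{h/2\leq K\leq2h\}$ the field $\mathcal N=\nabla K/|\nabla K|^2$ is tame, whereas flat functions are $O(h^\infty)$ with all derivatives.

The period $T(h)$ is the flux of $\mathcal N$ through the level curve, so $T'(h)=\oint\operatorname{div}\mathcal N\,dt$. Thus $|T'|/T$ is bounded by a power of $1/h$. Also $\int_0T\,dh$ is finite, being an area. Hence $T$ is bounded by a power of $1/h$.

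Choose $x_h$ with $K(x_h)=h$. Map $(\theta,u)\in\R/\mathbb Z\times[-h^M,h^M]$ to the image of $\psi^{\theta T(h)}(x_h)$ under the time-$u$ flow of $\mathcal N$. Fix $M\geq2$ so large that $h^M\|D\mathcal N\|\leq1$. Then this map is tame, $K=h+u$, and the modulus $J$ of its Jacobian is comparable to $T(h)$. So the inverse map is tame. The angle
\[
\vartheta=\frac1{T(h+u)}\int_0^\theta J\,d\theta,\qquad T(h+u)=\int_0^1J\,d\theta,
\]
gives coordinates $(\vartheta,u)$ that are tame with tame inverse. In them, for $|u|\leq h^M/2$,
\[
\Psi(\vartheta,u)=\bigl(\vartheta+1/T(h+u),\,u\bigr)+O(h^\infty)\quad\text{in every }C^s .
\]

{\bf 3)} Since $T\to\infty$, there is a sequence $h\to0$ with $|T'(h)|\geq1$. Along it $|(1/T)'(h)|$ is bounded below by a power of $h$. Put $u=h^{M'}v$ with $M'$ large, and $\delta=h^{M'}(1/T)'(h)$. Then $\Psi$ has the form required by the small twist theorem, with $\|\varphi_1\|_{C^s},\|\varphi_2\|_{C^s}\to0$.
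\qed

\section{Centres on a Line}

In this section $W=0$ and all centres lie on the $z$-axis. We use cylindrical coordinates $(z,\rho,\varphi)$ and the original time.

\begin{theorem}\label{thm:line}
Let $n\geq3$. The set $b_E$ has non-empty interior in $\Sigma_E$
\begin{enumerate}
\item for every $E>0$, if all centres attract;
\item for all large $E$, if some centre other than the two outermost ones attracts.
\end{enumerate}
\end{theorem}

For zero angular momentum $\ell$ about the axis there are hyperbolic closed orbits, and for large $\ell$ there are no bounded orbits. We show that the closed orbits cannot disappear without stable motion being created. The idea of following orbits with an index while a horseshoe is destroyed is due to Yorke and Alligood \cite{YA}. For the use of the action to control periods in such a continuation, compare \cite{Sa}.

We use the Fuller index \cite{Fu}. Regard closed orbits of a flow as pairs $(x,T)$, with $T>0$ any period of $x$. The index assigns a rational number to each compact, relatively open, invariant set of such pairs. It is additive. It is constant under deformations of the vector field, as long as no closed orbit meets the boundary of a relatively compact isolating neighbourhood. For an isolated orbit traversed $m$ times, it is $1/m$ times the fixed point index of the $m$th iterate of the return map.

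\begin{proposition}\label{prop:open}
Let $E>0$ and assume:
\begin{itemize}
\item[(a)] $\rho\,\partial_\rho V<2(E-V)$ wherever $\rho>0$ and $V<E$;
\item[(b)] the motion in a plane through the axis has a closed orbit of energy $E$, hyperbolic within that plane and not contained in the axis.
\end{itemize}
Then $b_E$ has non-empty interior.
\end{proposition}
\Proof
{\bf 1)} {\em Reduction.} Write $p=(p_z,p_\rho)$. The part of $\Sigma_E$ with $\ell>0$ is $M\times S^1$, where
\[
M=\{(z,\rho,p)\mid\rho>0,\ \tfrac12|p|^2+V<E\}.
\]
The reduced flow on $M$ is analytic and complete. It preserves the submersion $\ell=\rho\sqrt{2(E-V)-|p|^2}$. On each level $M_\ell$ it is generated by $\frac12|p|^2+\ell^2/(2\rho^2)+V$.

By (a), the function $\rho^2(E-V)$ has positive $\rho$-derivative wherever it is positive. It tends to $0$ as $\rho\to0$, and to $\infty$ as $\rho\to\infty$. So $M_\ell$ projects onto a region $\rho\geq\rho_\ell(z)$, with fibre a circle in the interior and a point on the boundary. Hence $M_\ell$ is homeomorphic to $\R^3$ and contains no equilibrium.

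Let $\mathcal B\subset M$ be the image of $b_E$. For $\ell_0>0$ the set $\mathcal B\cap\{\ell\geq\ell_0\}$ is compact, since $|V|\leq C/\rho$ keeps $\rho$ away from zero. In particular $\ell$ is bounded on $\mathcal B$.

Suppose that $\mathcal B$ has empty interior. Call $\ell$ {\em good} if $\mathcal B\cap M_\ell$ has empty interior in $M_\ell$. As $\mathcal B$ is closed, the good values are dense by Baire's theorem.

The orbit in (b) continues to small $\ell\neq0$. Indeed, take a rotation invariant section at a point of this orbit off the axis. The regularized flow is smooth and commutes with rotations. So the reduced return map depends smoothly on $\ell$, and for $\ell=0$ it is the planar one. We fix a small $\ell_0>0$ for which $M_{\ell_0}$ contains a hyperbolic closed orbit.

{\bf 2)} {\em The action.} Let $\Pi\subset M\times(0,\infty)$ be the analytic set of pairs $(x,T)$ such that $T$ is a period of $x$. On $\Pi$ we have the analytic functions $\ell$, the action $A=\int_0^T|p|^2dt$, and the trace $\tr$ of the linearized return map in $M_\ell$.

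There are no equilibria. So, by compactness, $\int_0^1|p|^2dt$ is bounded below on $\mathcal B\cap\{\ell\geq\ell_0/2\}$, and so are the periods. For $\ell\geq\ell_0/2$ we therefore have
\[
T\geq1/C,\qquad T/C\leq A\leq CT .
\]
In particular $(\ell,A)$ is a proper map on this part of $\Pi$, and $A\geq1/C$. Along an analytic arc in $\Pi$, the first variation of $\oint p\,dq$ gives
\[
dA=-\Bigl(\int_0^T\frac{\ell}{\rho^2}\,dt\Bigr)d\ell,\qquad\text{hence}\qquad|d\ln A|\leq C_1|d\ell| .
\]

Fix $\ell\geq\ell_0$ and $a>0$. We claim that every point of $\Pi$ whose values $(\ell',a')$ are close enough to $(\ell,a)$ satisfies
\begin{equation}\label{action}
|\ln(a'/a)|\leq C_1|\ell'-\ell| .
\end{equation}
Otherwise, by properness and the curve selection lemma \cite{Lo}, there is an analytic arc in $\Pi$ which starts at a point with values $(\ell,a)$ and violates (\ref{action}) everywhere else. On an initial piece of the arc $\ell'$ is monotone, and integration gives a contradiction. In particular the actions at fixed $\ell$ form a discrete set.

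{\bf 3)} {\em For good $\ell$ all closed orbits are isolated.} Let $P(\ell,a)\subset M_\ell$ be the union of the closed orbits of action $a$. It is compact. It is also an analytic subset: locally it is defined by the fixed point equation of a return map and by $A=a$. As $M_\ell$ is connected and not compact, $\dim P(\ell,a)\leq2$ for every $\ell$.

Suppose the dimension is two. A compact real analytic set is triangulable and has a non-zero fundamental class modulo 2 \cite{Lo,BH}. By Alexander duality, the complement of $P(\ell,a)$ in $M_\ell\cong\R^3$ has a bounded component. This component is open and invariant, so $\ell$ is not good.

For good $\ell$, therefore, $P(\ell,a)$ consists of finitely many orbits. With the discreteness of the actions, this proves the claim.

{\bf 4)} {\em The set $\Pi^+=\{\tr\geq2\}$ is open and closed in $\Pi\cap\{\ell>\ell_0/2\}$.} It is clearly closed. If it were not open, there would be an analytic arc in $\Pi$ with $\tr=2$ at its initial point and $\tr<2$ elsewhere. Shortly after the initial point the orbits are elliptic. So they belong to an analytic family parametrized by $\ell$, with non-constant trace.

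We apply Lemma~\ref{lem:elliptic} to the return maps. The first alternative gives some $P(\ell,a)$ of dimension three, which was excluded in 3). The second gives an interval without good values. Both are impossible.

{\bf 5)} {\em The index.} By 2) and 4), the part of $\Pi^+$ with given values $(\ell,a)$ is a compact isolated set of closed orbits of $M_\ell$. Let $i(\ell,a)$ be its Fuller index, which is zero if the set is empty. Near a compact set, neighbouring levels $M_\ell$ can be identified. So invariance and additivity of the index, with (\ref{action}), give
\begin{equation}\label{sum}
i(\ell,a)=\sum_{|a'-a|\leq\eta}i(\ell',a')
\end{equation}
for small $\eta>0$ and all $\ell'$ close enough to $\ell$.

Let $\ell$ be good. A closed orbit with $\tr>2$ has fixed point index $-1$. One with $\tr=2$ is isolated by 3), and has index at most $0$ by Lemma~\ref{lem:simo}. Hence $i(\ell,a)\leq0$. By (\ref{sum}) and the density of good values,
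\[
i(\ell,a)\leq0\qquad\text{for all }\ell\geq\ell_0,\ a>0 .
\]
The same argument gives $i(\ell_0,a_0)<0$, where $a_0$ is the action of the twice traversed hyperbolic orbit from 1). Indeed this orbit has $\tr>2$, persists to nearby good values, and contributes a fixed negative amount there.

{\bf 6)} Consider the set
\[
\mathcal E=\{(\ell,a)\mid\ell\geq\ell_0,\ a\leq a_0e^{C_1(\ell-\ell_0)},\ i(\ell,a)<0\}.
\]
It contains $(\ell_0,a_0)$. On it $\ell$ is bounded, and $a$ is bounded above and away from zero. It is closed, because all terms in (\ref{sum}) are non-positive. So $\ell$ attains a maximum on $\mathcal E$, at $(\ell_1,a_1)$ say.

For $\ell'$ slightly larger than $\ell_1$, some term $i(\ell',a')$ in (\ref{sum}) is negative. By (\ref{action}) we have $(\ell',a')\in\mathcal E$, contradicting maximality. Hence $\mathcal B$, and with it $b_E$, has non-empty interior.
\qed

\noindent{\bf Proof of Thm.~\ref{thm:line}.}
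{\bf 1)} Let all $Z_l>0$. Then $\rho\,\partial_\rho V=\sum_l Z_l\rho^2/|q-s_l|^3\leq-V$, which implies (a).

Property (b) is known from the planar theory \cite{Bo1,KK}; we recall the reason. The Jacobi metric $(E-V)|dq|^2$ lifts to a smooth metric on the double cover of the plane branched at the centres. Off the branch points its curvature is negative, since $\ln(E+\sum Z_l/|q-s_l|)$ is strictly subharmonic. The preimage of a large disc is geodesically convex, and its fundamental group is free of rank $n-1\geq2$. So there are infinitely many geometrically distinct closed geodesics, all hyperbolic. Only finitely many of them lie over the axis.

{\bf 2)} Near a repelling centre $\partial_\rho V<0$ for $\rho>0$. Away from the repelling centres $2V+\rho\,\partial_\rho V$ is bounded above. So (a) holds for large $E$.

Let $s_i,s_j$ be the two neighbours of an attracting centre. The pair $(i,j)$ has one inner centre and hence a regular profile. By Remark~\ref{rem:plane}, going back and forth along this link gives a hyperbolic planar closed orbit, which does not lie in the axis. This is (b).
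\qed

\section{Optimality of the Hypotheses}

\begin{theorem}\label{thm:iff}
For given centres and charges the following are equivalent.
\begin{enumerate}
\item No attracting centre lies on the open segment between two other centres.
\item For every $W$ making $V$ Coulombic, the conclusions of Thm.~\ref{thm:main} hold.
\item For every such $W$, the set $b_E$ has measure zero for all large $E$.
\end{enumerate}
If they fail, there is a $W\in C_c^\infty(\R^3)$ for which $b_E$ has non-empty interior for all large $E$.
\end{theorem}
\Proof
Under the first condition, pairs with inner centres have no profiles. So every $V$ is non-degenerate, and Thm.~\ref{thm:main} applies. The second condition implies the third.

Now suppose that an attracting centre lies between two others, on a line $\mathcal L$. Let $V_{\mathcal L}$ be the sum of the Coulomb terms of the centres on $\mathcal L$, and let $I\subset\mathcal L$ be their convex hull. Choose $\chi\in C_c^\infty(\R^3)$ equal to one near $I$ and to zero near the other centres, and set
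\[
W=\chi\sum_{s_l\notin\mathcal L}\frac{Z_l}{|q-s_l|}.
\]
Then $V=V_{\mathcal L}$ near $I$. By Lemma~\ref{lem:shape}, for large $E$ all bounded orbits of $V_{\mathcal L}$ stay in that neighbourhood. So they are bounded orbits of $V$, and by Thm.~\ref{thm:line} they fill a set with non-empty interior.
\qed

Thm.~\ref{thm:line} shows that Cor.~\ref{cor:generic} fails for centres on one line. We finally show that its exceptional set of charges can be non-empty, even for $W=0$.

\begin{example}
Place the charge $1$ at the origin, charges $-1$ at $(0,0,\pm1)$, and charges $\kappa\in(0,1]$ at $(\pm1,0,0)$. We claim that for small $\kappa$ the set $b_E$ is not hyperbolic for any large $E$. We use rescaled time. The constants below do not depend on $\kappa$.

By Remark~\ref{rem:plane} there is a closed orbit in the $(x,z)$-plane which goes back and forth between the two repelling centres, passing the origin on the side $x>0$ both times. By uniqueness it coincides with its time reversal. So its velocity vanishes at the two pericentres.

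Let $\varrho$ be the distance to the nearer repelling centre, and $\phi$ the angle with the $z$-axis seen from that centre. Measure $t$ from the pericentre. During the passage $\varrho\geq\mu$ and
\[
\frac{d^2}{dt^2}\frac{\varrho^2}2=1-\frac\mu\varrho+O(\mu)\geq\frac13,\qquad\text{so}\qquad\varrho^2\geq\mu^2+\frac{t^2}3 .
\]
By symmetry the torque obeys $|\frac d{dt}(\varrho^2\dot\phi)|\leq C\mu\varrho|\phi|$. Hence $|\dot\phi|\leq C\mu\max|\phi|$, and $\phi$ is constant up to a relative error $O(\mu)$. On the flights $x=\eps(y+o(1))$. Together this gives $\eps\varrho/C\leq x\leq C\eps$ along the whole orbit. Therefore
\begin{equation}\label{ints}
\oint x^{-2}dt\leq C\mu^{-2},\qquad\oint x^2dt\leq C\mu .
\end{equation}

Put $K=\sum_lZ_l/|q-s_l|^3$. Variations $\xi$ normal to the plane satisfy $\ddot\xi=-\mu K\xi$, whereas
\[
\ddot x=-\mu(K-\kappa D)x,\qquad D=\frac{|q-(1,0,0)|^{-3}-|q+(1,0,0)|^{-3}}{x}\in(0,C).
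\]
With $\xi=x\eta$ and $d\sigma=dt/x^2$ we obtain Hill's equation
\[
\frac{d^2\eta}{d\sigma^2}+\mu\kappa Dx^4\,\eta=0 .
\]
Its coefficient is positive. By (\ref{ints}), the product of its period and the integral of its coefficient over a period is at most $C\kappa$. If this is less than $4$, Lyapunov's criterion \cite{MaW} shows that both multipliers have modulus one. So the closed orbit is not hyperbolic.
\end{example}

\end{document}
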